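\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short contour proof for long-range Ising models]{A short contour proof of the phase transition for long-range Ising models in decaying fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained Peierls argument for the Ising chain with couplings $J(r)=r^{-2+\alpha}$, for every $\alpha\in[0,1)$ and with $J(1)=1$. It allows a field $h_x=h_*(1+|x|)^{-\gamma}$ whenever $\gamma>1-\alpha$, and also when $\gamma=1-\alpha$ and $|h_*|<2^{\alpha}/(1-\alpha)$. This contains both main theorems of Bissacot, Endo, van Enter, Kimura and Ruszel. The contours are essentially those of Fr\"ohlich and Spencer. We bound their entropy by a double count of the gaps between spin flips, and their interaction by a density estimate. Neither estimate needs triangles, trees, multiscale covers or an induction.
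\end{abstract}

\maketitle

\section{Introduction}

An Ising chain can order at positive temperature if its couplings decay slowly enough. The standard examples are the Dyson models, with formal Hamiltonian
\[
-\sum_{x<y}J(y-x)\sigma_x\sigma_y-\sum_x h_x\sigma_x,\qquad J(r)=r^{-2+\alpha},\quad 0\le\alpha<1 .
\]
In zero field, the transition was established by Dyson \cite{Dys} for $\alpha>0$ and by Fr\"ohlich and Spencer \cite{FS} for $\alpha=0$. The second proof is a Peierls argument, in which a contour is an even set of spin flips lying far from the other contours. There are also proofs by reflection positivity, for $\alpha>0$ \cite{FILS}, and by percolation \cite{ACCN,DGT,WLCY}. The renormalization argument of Duminil-Copin, Garban and Tassion \cite{DGT} is particularly short, but it concerns zero field and does not produce a contour series.

Cassandro, Ferrari, Merola and Presutti \cite{CFMP} built contours out of triangles and treated $\alpha<\log_2 3-1$, assuming $J(1)$ large. Littin and Picco \cite{LP} showed that the energy of these contours is quasi-additive for all $\alpha$. Using both papers, Bissacot, Endo, van Enter, Kimura and Ruszel \cite{BEEKR} obtained a contour proof with $J(1)=1$. They also showed that the transition survives a field $h_x=h_*(1+|x|)^{-\gamma}$ in two cases:
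\begin{equation}\label{old}
\gamma>\max\{1-\alpha,1-\alpha^*\},\qquad\text{or}\qquad \gamma=1-\alpha,\ \ \alpha<\alpha^*,\ \ h_*\text{ small},
\end{equation}
where $\alpha^*\approx0.2714$. One expects the threshold to be $\gamma=1-\alpha$ for every $\alpha$: reversing $L$ consecutive spins costs about $L^\alpha$, while the field can repay about $L^{1-\gamma}$.

The closest earlier work is that of Affonso, Bissacot, Corsini and Welsch \cite{ABCW}, who removed the restrictions involving $\alpha^*$ by returning to the contours of \cite{FS}. They relate entropy to energy through minimal covers of a contour at all dyadic scales, and they order contours by nesting to estimate the cost of erasing an external one. A different Peierls map, based on local densities, was introduced for random fields by Ding, Huang and Maia \cite{DHM}.

The aim of this paper is a simpler proof; we do not claim the range of exponents as new. From \cite{FS,Imb,ABCW} we keep the separation rule with exponent $3/2$, the logarithmic length as a measure of entropy, and the principle that a well-isolated piece of a contour is odd and therefore costs energy. The simplification is in the proofs of the two main estimates.

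\emph{Entropy.} We cut a contour at all gaps of length at least $r$ and count the pieces. Summing this one inequality with weight $1/r$ bounds the logarithmic length by the energy. The Peierls series is then dominated by a geometric series. This replaces the covers of \cite{FS,ABCW}, and the triangles and the tree induction of \cite{CFMP} on which \cite{BEEKR} relies.

\emph{Energy.} Seen from any spin flip of a contour, the smaller contours occupy a small fraction of the sites. Since $J$ is decreasing, they touch only a small fraction of its bonds, by weight. This gives quasi-additivity for every contour, external or not.

The case $\alpha=0$ needs no separate treatment, and the field adds only a few lines.

Section \ref{notation} fixes the notation and Section \ref{results} states the theorems. Section \ref{contours} defines the contours and proves the two estimates. The theorems are deduced in Section \ref{proofs}, and Section \ref{remarks} comments on the hypotheses.

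\section{Notation}\label{notation}

Fix $\alpha\in[0,1)$ and put $J(r)=r^{-2+\alpha}$ for integers $r\ge1$. A \emph{bond} is a pair $\{x,y\}$ of distinct integers. Its \emph{length} is $|x-y|$ and its \emph{weight} is $J(|x-y|)$. A finite set $A\subset\Z$ \emph{cuts} a bond if it contains exactly one of its endpoints. The total weight of the bonds cut by $A$ is
\[
H(A)=\sum_{x\in A}\sum_{y\notin A}J(|x-y|).
\]

Let $\bar h=(h_x)_{x\in\Z}$ be a real field and $\Lambda=[-N,N]\cap\Z$. We identify a configuration $\sigma\in\{-1,1\}^{\Z}$ equal to $+1$ outside $\Lambda$ with its set $A\subset\Lambda$ of minus spins. In the normalization of \cite{BEEKR}, the Hamiltonian and the Gibbs measure with plus boundary condition are
\[
H_{\bar h}(A)=H(A)+\sum_{x\in A}h_x,\qquad
\mu^+_{\Lambda,\bar h,\beta}(A)=\frac{e^{-\beta H_{\bar h}(A)}}{\sum_{B\subset\Lambda}e^{-\beta H_{\bar h}(B)}} .
\]
The measure $\mu^-_{\Lambda,\bar h,\beta}$ with minus boundary condition is the image of $\mu^+_{\Lambda,-\bar h,\beta}$ under $\sigma\mapsto-\sigma$.

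As $N\to\infty$, these measures converge on local functions to limits $\mu^\pm_{\bar h,\beta}$, which belong to the set $\mathcal G(\bar h,\beta)$ of infinite-volume Gibbs measures. This is standard, and limits along a subsequence would serve equally well below. A \emph{phase transition} means $|\mathcal G(\bar h,\beta)|>1$.

\section{Main Results}\label{results}

Contours $\Gamma$, their interiors $I(\Gamma)$ and their energies $H(\Gamma)$ are defined in Section \ref{contours}, in terms of one parameter $M$.

\begin{theorem}\label{thm1}
Let $\alpha\in[0,1)$ and $\bar h=0$. There are $M$ and $\beta_c<\infty$ such that for $\beta>\beta_c$ the low-temperature contour series converges and, for every $N$,
\[
\mu^+_{\Lambda,0,\beta}(\sigma_0=-1)\le\sum_{\Gamma:\,0\in I(\Gamma)}e^{-\beta H(\Gamma)/2}\le\frac13 .
\]
In particular $|\mathcal G(0,\beta)|>1$.
\end{theorem}

\begin{theorem}\label{thm2}
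Let $\alpha\in[0,1)$ and $0<\eta<\eta_\alpha:=2^\alpha/(1-\alpha)$. There is $\beta_c=\beta_c(\alpha,\eta)<\infty$ such that $|\mathcal G(\bar h,\beta)|>1$ whenever $\beta>\beta_c$ and
\begin{equation}\label{field}
|h_x|\le\eta\,(1+|x|)^{\alpha-1}
\end{equation}
for all but finitely many $x$. In particular, the model with $h_x=h_*(1+|x|)^{-\gamma}$ has a phase transition at all low temperatures if
\begin{itemize}
\item $\gamma>1-\alpha$ and $h_*\in\mathbb R$, or
\item $\gamma=1-\alpha$ and $|h_*|<\eta_\alpha$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} These statements contain Theorems 1 and 2 of \cite{BEEKR}; compare \eqref{old}. The convergent low-temperature expansion obtained there is, as here, the Peierls series over contours around the origin. For a cluster expansion of the pressure, which is a different result, see \cite{Imb,BC}.

\section{Spin flips and contours}\label{contours}

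For a finite $A\subset\Z$, let $\partial A$ be its set of \emph{spin flips}: the points $x+\frac12$ such that $A$ cuts $\{x,x+1\}$. Then $\partial(A\sd B)=\partial A\sd\partial B$, and $A$ cuts a bond exactly when an odd number of points of $\partial A$ lie between its endpoints.

An \emph{even set} is a nonempty finite subset of $\Z+\frac12$ of even cardinality. Each even set $\Gamma$ equals $\partial F$ for a unique finite set $F=I(\Gamma)$, its \emph{interior}, which consists of the sites with an odd number of points of $\Gamma$ to their left. The interior lies between the extreme points of $\Gamma$, so $|I(\Gamma)|\le\diam\Gamma$. We write $H(\Gamma)=H(I(\Gamma))$.

\begin{definition}
Fix an integer $M\ge2$. Two even sets $\Gamma,\Gamma'$ are \emph{separated} if
\[
\dist(\Gamma,\Gamma')>M\min\{\diam\Gamma,\diam\Gamma'\}^{3/2}.
\]
A \emph{contour} is an even set that is not the union of two separated even sets.
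\end{definition}

Given a finite $A\ne\emptyset$, consider the partitions of $\partial A$ into pairwise separated even sets; the one-part partition is one of them. Fix such a partition with as many parts as possible. Passing to a subset neither decreases distances nor increases diameters, so a part that is not a contour could be split to give a partition with more parts. Hence all parts are contours. We call them the \emph{contours of $A$}. The set $A$ is the symmetric difference of their interiors.

\subsection*{Entropy of contours}

The \emph{gaps} of a contour are the distances $g_1,\dots,g_n$ between its consecutive points. Put $K=12+4\log M$.

\begin{proposition}\label{entropy}
Every contour $\Gamma$ satisfies
\begin{equation}\label{length}
L(\Gamma):=\sum_{i=1}^n\log(1+g_i)\le K H(\Gamma).
\end{equation}
Consequently, for $b\ge4K$,
\begin{equation}\label{series}
\sum_{\Gamma:\,0\in I(\Gamma)}e^{-bH(\Gamma)}\le\frac13 .
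\end{equation}
\end{proposition}

\begin{proof}
Let $c_r$ be the number of bonds of length $r$ cut by $I(\Gamma)$. Then
\begin{equation}\label{cr}
H(\Gamma)\ge\sum_{r\ge1}\frac{c_r}{r^2}\ge c_1=n+1 .
\end{equation}
We claim that, for each integer $r\ge1$,
\begin{equation}\label{count}
\#\{i:g_i\ge r\}\le\frac{c_r}{r}+\frac1r\sum_{i:\,g_i<r}g_i+2\,\#\{i:r\le g_i\le Mr^{3/2}\}.
\end{equation}
We may assume that the left side is positive. Cut $\Gamma$ into \emph{blocks} at all gaps $g_i\ge r$. The number of blocks exceeds the left side by one, and each block is a proper subset of $\Gamma$. Every block is of at least one of three kinds, which account for the three terms on the right.

\emph{Blocks of odd cardinality.} Let $u\le v$ be the extreme points of such a block. The $r$ sites in $(u-r,u)$ are all in $I(\Gamma)$ and the $r$ sites in $(v,v+r)$ are all outside it, or the other way round. So in each residue class modulo $r$ there is a cut bond $\{x,x+r\}\subset(u-r,v+r)$. Such a bond straddles a point of this block and no point of any other block. Thus different odd blocks give different bonds, and there are at most $c_r/r$ odd blocks.

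\emph{Blocks of diameter at least $r$.} The diameters of all blocks add up to $\sum_{i:\,g_i<r}g_i$, which gives the second term.

\emph{Even blocks of diameter less than $r$.} For such a block $B$, the even sets $B$ and $\Gamma\setminus B$ are not separated, because $\Gamma$ is a contour. Hence $B$ is adjacent to a gap with $r\le g_i\le Mr^{3/2}$. Each such gap is adjacent to two blocks. This proves \eqref{count}.

Now divide \eqref{count} by $r$ and sum over $r\ge1$. For an integer $g\ge1$,
\[
\sum_{r\le g}\frac1r\ge\log(1+g),\qquad
\sum_{r>g}\frac g{r^2}\le1,\qquad
\sum_{(g/M)^{2/3}\le r\le g}\frac1r\le1+\frac13\log g+\frac23\log M .
\]
Applying these bounds to each gap and using \eqref{cr}, we get
\[
L(\Gamma)\le H(\Gamma)+\Big(3+\frac43\log M\Big)n+\frac23L(\Gamma).
\]
Since $n\le H(\Gamma)$, this gives \eqref{length}.

The gaps determine $\Gamma$ up to translation, and the number of translates with $0$ in their interior is $|I(\Gamma)|\le\sum_ig_i\le\prod_i(1+g_i)$. For $b\ge4K$, \eqref{length} gives $e^{-bH(\Gamma)}\le\prod_i(1+g_i)^{-4}$. The series in \eqref{series} is therefore at most
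\[
\sum_{n\ge1}\Big(\sum_{g\ge1}(1+g)^{-3}\Big)^n\le\sum_{n\ge1}4^{-n}=\frac13 .\qedhere
\]
\end{proof}

\subsection*{Quasi-additivity of the Hamiltonian}

We need the one-dimensional case of a standard nonlocal isoperimetric inequality: for every finite $F\subset\Z$,
\begin{equation}\label{iso}
H(F)\ge\frac2{1-\alpha}\sum_{j=1}^{|F|}j^{\alpha-1}.
\end{equation}
Indeed, the $j$-th point of $F$ from the right has only $j-1$ points of $F$ to its right. As $J$ is decreasing, the cut bonds going right from this point weigh at least $\sum_{r\ge j}J(r)\ge j^{\alpha-1}/(1-\alpha)$. The bonds going left are counted in the same way.

The next lemma says that small contours are sparse near a larger one. Bounds of this kind are familiar for well-separated islands of errors in fault-tolerant constructions, going back to G\'acs; see \cite{DRS}.

\begin{lemma}\label{density}
Let $\Gamma$ be a contour of $A$, and let $D$ be the union of the interiors of the contours of $A$ of diameter less than $\diam\Gamma$. Let $w\in\Gamma$, and let $U$ consist of the $\ell$ sites immediately to the right of $w$, or immediately to its left. Then $|D\cap U|\le3\ell/M$.
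\end{lemma}

\begin{proof}
By symmetry, take $U=(w,w+\ell)\cap\Z$. Let $\Gamma_1,\dots,\Gamma_m$ be the smaller contours whose interiors meet $U$, with diameters $d_1\ge\dots\ge d_m\ge1$. Since $\dist(w,\Gamma_j)>Md_j^{3/2}>d_j$, the contour $\Gamma_j$ lies on one side of $w$. Hence its leftmost point $u_j$ is in $(w,w+\ell)$.

By separation, the $j+1$ points $w,u_1,\dots,u_j$ are pairwise more than $Md_j^{3/2}$ apart. Thus $jd_j^{3/2}\le s:=\ell/M$. It follows that $m\le s$ and
\[
|D\cap U|\le\sum_{j=1}^md_j\le s^{2/3}\sum_{j=1}^mj^{-2/3}\le3s^{2/3}m^{1/3}\le3s.\qedhere
\]
\end{proof}

\begin{proposition}\label{energy}
For every contour $\Gamma$ of $A$,
\[
H(A)-H(A\sd I(\Gamma))\ge(1-14M^{\alpha-1})\,H(\Gamma).
\]
\end{proposition}

\begin{proof}
Put $F=I(\Gamma)$, $A'=A\sd F$ and $d=\diam\Gamma$. A bond is cut by $A$ if and only if it is cut by exactly one of $F$ and $A'$. Therefore
\[
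H(A)-H(A')=H(F)-2Q,
\]
where $Q$ is the weight of the bonds cut by both $F$ and $A'$. We split $Q$ according to length.

\emph{Bonds longer than $Md$.} Each has an endpoint in $F$, so together they weigh at most
\[
2|F|\sum_{r>Md}J(r)\le\frac{2|F|(Md)^{\alpha-1}}{1-\alpha}\le M^{\alpha-1}H(F).
\]
The last step uses \eqref{iso} and $|F|\le d$.

\emph{Bonds of length at most $Md$.} Since $\partial A'=\partial A\setminus\Gamma$, such a bond is cut by $I(\Gamma')$ for some other contour $\Gamma'$ of $A$. It straddles a point of $\Gamma$ and a point of $\Gamma'$, so $\dist(\Gamma,\Gamma')\le Md\le Md^{3/2}$. Separation then forces $\diam\Gamma'<d$. Hence the bond has an endpoint in the set $D$ of Lemma \ref{density}.

The points of $\Gamma$ divide $\Z$ into intervals, two of them infinite, which lie alternately outside and inside $F$. Let $R$ be one of these intervals and $y\in\Z\setminus R$. For $t>0$, the set $\{x\in R:J(|x-y|)>t\}$ is either empty or a finite interval starting at the end of $R$ that faces $y$. That end is next to a point of $\Gamma$. Applying Lemma \ref{density} to this set and integrating over $t$, we obtain
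\[
\sum_{x\in R\cap D}J(|x-y|)\le\frac3M\sum_{x\in R}J(|x-y|).
\]
Sum over all pairs $(R,y)$ such that exactly one of $R$ and $y$ lies in $F$. The right sides add up to $\frac3M\cdot2H(F)$. The left sides count, at least once, every bond cut by $F$ with an endpoint in $D$.

Altogether, $Q\le(M^{\alpha-1}+6/M)H(F)\le7M^{\alpha-1}H(F)$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Both proofs use the argument of Peierls \cite{Pe}. Suppose there is $\kappa>0$ such that
\begin{equation}\label{gain}
H_{\bar h}(A)-H_{\bar h}(A\sd I(\Gamma))\ge\kappa H(\Gamma)
\end{equation}
for every $A$ and every contour $\Gamma$ of $A$. If $0\in A\subset\Lambda$, then $0\in I(\Gamma)$ for some contour $\Gamma$ of $A$, and $I(\Gamma)\subset\Lambda$ because $\Lambda$ is an interval. For a fixed such $\Gamma$, the map $A\mapsto A\sd I(\Gamma)$ permutes the subsets of $\Lambda$. So, by \eqref{gain}, the probability that $\Gamma$ is a contour of $A$ is at most $e^{-\beta\kappa H(\Gamma)}$. By \eqref{series},
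\begin{equation}\label{peierls}
\mu^+_{\Lambda,\bar h,\beta}(\sigma_0=-1)\le\sum_{\Gamma:\,0\in I(\Gamma)}e^{-\beta\kappa H(\Gamma)}\le\frac13
\qquad\text{for }\beta\ge\frac{4K}\kappa .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Choose $M$ with $14M^{\alpha-1}\le\frac12$, and put $\beta_c=8K$. Proposition \ref{energy} gives \eqref{gain} with $\kappa=\frac12$, and \eqref{peierls} is the asserted bound. By spin-flip symmetry, the event $\{\sigma_0=-1\}$ has probability at most $\frac13$ under $\mu^+_{0,\beta}$ and at least $\frac23$ under $\mu^-_{0,\beta}$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Assume first that \eqref{field} holds for all $x$. As in \cite{ABEH,ABCW}, we compare the field inside a contour with its interaction energy. List the sites of a finite set $F$ in order of increasing $|x|$. The $j$-th one satisfies $1+|x|\ge j/2$, so \eqref{iso} gives
\begin{equation}\label{hardy}
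\sum_{x\in F}|h_x|\le2^{1-\alpha}\eta\sum_{j=1}^{|F|}j^{\alpha-1}\le\frac{\eta}{\eta_\alpha}H(F).
\end{equation}
Choose $M$ so large that
\[
\kappa:=1-14M^{\alpha-1}-\eta/\eta_\alpha>0,
\]
and put $\beta_c=4K/\kappa$. Replacing $A$ by $A\sd I(\Gamma)$ changes the field term by at most $\sum_{x\in I(\Gamma)}|h_x|$. Hence Proposition \ref{energy} and \eqref{hardy} give \eqref{gain} for both $\bar h$ and $-\bar h$. For $\beta>\beta_c$, \eqref{peierls} yields
\[
\mu^+_{\bar h,\beta}(\sigma_0=-1)\le\tfrac13,\qquad\mu^-_{\bar h,\beta}(\sigma_0=+1)\le\tfrac13,
\]
so the two measures differ.

Finitely many exceptional sites are a local perturbation, as in \cite{BEEKR}. Let $\bar h'$ be obtained from $\bar h$ by setting the field to zero at these sites, and let $V(\sigma)=\sum_x(h_x-h'_x)\one_{\{\sigma_x=-1\}}$, a local function. For every local $f$,
\[
\mu^\pm_{\bar h',\beta}(f)=\frac{\mu^\pm_{\bar h,\beta}(fe^{\beta V})}{\mu^\pm_{\bar h,\beta}(e^{\beta V})},
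\]
since the same identity holds in every large enough $\Lambda$. Thus $\mu^+_{\bar h,\beta}=\mu^-_{\bar h,\beta}$ would imply $\mu^+_{\bar h',\beta}=\mu^-_{\bar h',\beta}$, which we have just excluded for $\beta>\beta_c$.

Finally, let $h_x=h_*(1+|x|)^{-\gamma}$. If $\gamma>1-\alpha$, then \eqref{field} holds with $\eta=\eta_\alpha/2$ for all large $|x|$. If $\gamma=1-\alpha$ and $|h_*|<\eta_\alpha$, it holds everywhere with any $\eta\in(|h_*|,\eta_\alpha)$. \qed

\section{Concluding remarks}\label{remarks}

The proofs remain valid, word for word, if $J(1)=1$ is replaced by any $J(1)\ge1$. They therefore also cover the variant with a large nearest-neighbor coupling discussed in \cite{BEEKR}. The exponent $\alpha^*$ arises in that paper from bounding the energy below by a sum over triangles. It does not appear here because both the entropy and the field are compared directly with $H(\Gamma)$.

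The constant $\eta_\alpha$ in \eqref{hardy} is optimal. For $h_x=-\eta(1+|x|)^{\alpha-1}$ and $F=[-N,N]\cap\Z$, we have $H(F)=2\sum_{j=1}^{2N+1}\sum_{r\ge j}J(r)$, and so $\sum_{x\in F}|h_x|/H(F)\to\eta/\eta_\alpha$ as $N\to\infty$. When $\eta>\eta_\alpha$, long intervals of minus spins therefore have negative energy, and \eqref{gain} fails. Our argument says nothing about uniqueness in that regime, or about the conjecture in \cite{BEEKR} that the Gibbs measure is unique at low temperature when $\gamma<1-\alpha$.

\begin{thebibliography}{99}

\bibitem{ABCW} L. Affonso, R. Bissacot, H. Corsini, K. Welsch. Phase transitions on 1d long-range Ising models with decaying fields: a direct proof via contours. arXiv:2412.07098, 2024.

\bibitem{ABEH} L. Affonso, R. Bissacot, E.O. Endo, S. Handa. Long-range Ising models: contours, phase transitions and decaying fields. \emph{J. Eur. Math. Soc.} \textbf{27}:1679--1714, 2025.

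\bibitem{ACCN} M. Aizenman, J.T. Chayes, L. Chayes, C.M. Newman. Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. \emph{J. Stat. Phys.} \textbf{50}:1--40, 1988.

\bibitem{BC} R. Bissacot, H. Corsini. A cluster expansion and the decay of correlations of the 1D long-range Ising model at low temperatures. arXiv:2602.12447, 2026.

\bibitem{BEEKR} R. Bissacot, E.O. Endo, A.C.D. van Enter, B. Kimura, W.M. Ruszel. Contour methods for long-range Ising models: weakening nearest-neighbor interactions and adding decaying fields. \emph{Ann. Henri Poincar\'e} \textbf{19}:2557--2574, 2018. arXiv:1710.02986.

\bibitem{CFMP} M. Cassandro, P.A. Ferrari, I. Merola, E. Presutti. Geometry of contours and Peierls estimates in $d=1$ Ising models with long range interactions. \emph{J. Math. Phys.} \textbf{46}:053305, 2005.

\bibitem{DHM} J. Ding, F. Huang, J. Maia. Phase transitions in low-dimensional long-range random field Ising models. arXiv:2412.19281, 2024.

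\bibitem{DGT} H. Duminil-Copin, C. Garban, V. Tassion. Long-range models in 1D revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60}, 2024. arXiv:2011.04642.

\bibitem{DRS} B. Durand, A. Romashchenko, A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} \textbf{78}:731--764, 2012.

\bibitem{Dys} F.J. Dyson. Existence of a phase transition in a one-dimensional Ising ferromagnet. \emph{Commun. Math. Phys.} \textbf{12}:91--107, 1969.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon. Phase transitions and reflection positivity. I. General theory and long range lattice models. \emph{Commun. Math. Phys.} \textbf{62}:1--34, 1978.

\bibitem{FS} J. Fr\"ohlich, T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Commun. Math. Phys.} \textbf{84}:87--101, 1982.

\bibitem{Imb} J.Z. Imbrie. Decay of correlations in the one-dimensional Ising model with $J_{ij}=|i-j|^{-2}$. \emph{Commun. Math. Phys.} \textbf{85}:491--515, 1982.

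\bibitem{LP} J. Littin, P. Picco. Quasi-additive estimates on the Hamiltonian for the one-dimensional long range Ising model. \emph{J. Math. Phys.} \textbf{58}:073301, 2017.

\bibitem{Pe} R. Peierls. On Ising's model of ferromagnetism. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{32}:477--481, 1936.

\bibitem{WLCY} Q. Wang, Z. Li, K. Chen, Z. Yao. Onset of ferromagnetic order in Ising chains. arXiv:2611.41391, 2026.

\end{thebibliography}

\end{document}
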